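\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\capa}{\operatorname{cap}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cA}{{\mathcal A}}
\begin{document}

\title{q-Deformed Representations in Rindler and Static Space-Times:\\
a Capacity Criterion for Inequivalence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine on which regions the quantum deformation parameter of a free
scalar field labels inequivalent representations. In four-dimensional Rindler
space-time, and near the horizon of a static black hole, two thermal
deformations are quasi-equivalent on an open set if a series of squared
capacities converges, and they are disjoint if it diverges. No regularity of
the set is assumed. The result follows from a general criterion for static
space-times. It implies that an infinite optical volume is neither necessary
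nor sufficient for inequivalence.
\end{abstract}

\noindent PACS number(s): 04.62.+v, 11.10.Cd, 02.30.Em.

\section{Introduction}

Quantum deformations of the canonical commutation relations and the thermal
properties of horizons are tied together by Bogoliubov transformations.
Black holes radiate thermally \cite{HAW}, and the Minkowski vacuum is a
thermal state with temperature $a/2\pi$ for an observer with acceleration $a$
\cite{UNR}. The latter fact is called the thermalization theorem.

Lambiase \cite{LAM} expressed the Bogoliubov generator of this theorem through
commutators of the q-deformed Weyl-Heisenberg (q-WH) algebra. He related $q$ to
the acceleration and argued that it labels unitarily inequivalent
representations, since the formal overlap of two vacua vanishes as the volume
tends to infinity. Iorio, Lambiase and Vitiello \cite{ILV} obtained the same
transformations from the deformed coproduct and treated the Schwarzschild
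space-time as well.

Rigorous results are available at two extremes. On the whole Rindler wedge,
the Minkowski and Rindler representations are disjoint \cite{CH}, and so are
the thermal representations of the massless field at different temperatures
\cite{BV} (see also \cite{TAK}). On relatively compact regions, quasi-free
Hadamard states are quasi-equivalent \cite{VER}. Quantitative estimates for
thermal states on compact Cauchy surfaces are given in \cite{CS}. It is also
known that the scaling limit at the horizon detects the temperature
\cite{HNS}, but this limit requires a region containing a cone \cite{DAM}.
For a general region there is the abstract operator condition of Araki and
Yamagami \cite{AY}, recently revisited in \cite{CCS}. To our knowledge, it has
not been turned into a geometric condition on the region.

In this paper we find a geometric condition which is necessary and sufficient.
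Near a horizon it reads as follows. Cover the open set $O$ by balls $B_j$ of
bounded overlap, whose radii are a fixed small fraction of their distances
$\xi_j$ from the horizon. Then two different thermal deformations are
quasi-equivalent on $O$ if
\begin{equation}
\sum_j\left(\frac{\capa(O\cap B_j)}{\xi_j^{\,2}}\right)^2<\infty, \tag{1.1}
\end{equation}
and they are disjoint otherwise. Here $\capa$ is the capacity of the kernel
$|x-y|^{-2}$. The series resembles Wiener's test in potential theory
\cite{LAN}, except that the capacities are squared.

Physically, Eq.~(1.1) tells whether the observables of $O$ can determine the
deformation with certainty. The answer does not depend on the mass or on the
two temperatures, and it is not decided by the volume of $O$.

Section 2 reviews the q-deformed states and states the general criterion.
Section 3 contains the key estimate, for a single ball. In Section 4 we pass
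to infinitely many balls and prove the criterion. Section 5 derives Eq.~(1.1)
and gives examples, and Section 6 contains the conclusions.

We consider only free scalar fields in $3+1$ dimensions. The estimate of
Section 3 uses the dimension in an essential way, and we make no claim for
the other dimensions covered by the formal construction of \cite{LAM}.

\section{Thermalization Theorem and q-Deformed States}

Consider a static metric $-N^2d\eta^2+\gamma$ on $\mathbb R\times M$, where $M$
is a connected three-manifold and the optical metric $h=N^{-2}\gamma$ is
complete. Let $\phi$ be a real Klein-Gordon field of mass $m\ge0$. A complex
field consists of two real ones, and the results carry over to it.
The rescaled field $\varphi=N\phi$ obeys
\begin{equation}
\partial_\eta^2\varphi+K^2\varphi=0,\qquad K^2=-\Delta_h+V,\qquad
V=N^{-1}\Delta_hN+m^2N^2. \tag{2.1}
\end{equation}
On $L^2=L^2(M,h)$ one has
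$\langle\varphi,K^2\varphi\rangle=\int N(|\nabla\phi|_\gamma^2+m^2\phi^2)\,
d{\rm vol}_\gamma\ge0$, and $K$ denotes the positive square root.
Let $p_t$ be the kernel of $e^{-tK^2}$. We assume that the Green function
$G=\int_0^\infty p_t\,dt$ is finite off the diagonal. This is the condition
for the thermal states below to exist, and it implies $\ker K=0$.
For the Rindler wedge, $M=\{(\xi,y):\xi>0,\ y\in\mathbb R^2\}$, $N=\xi$, $h$ is
the hyperbolic metric, and $V=m^2\xi^2-1$.

Let $\Pi=\partial_\eta\varphi$. For an open set $O\subset M$, let $\cA(O)$ be
the Weyl algebra of the fields $\Phi(F)=\varphi(f)+\Pi(g)$, where $F=(f,g)$ and
$f,g\in C_0^\infty(O)$. It describes the domain of dependence of $O$.

In \cite{LAM} a parameter $q(\Omega)=e^{\epsilon(\Omega)}$ is assigned to the
modes of frequency $\Omega$. The q-WH commutators generate the transformation
$b=d\cosh\epsilon+\bar d^{\,\dagger}\sinh\epsilon$. Restricted to one wedge,
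the vacuum of the operators $d,\bar d$ is the quasi-free state with occupation
number $n=\sinh^2\epsilon=(q-q^{-1})^2/4$. Its two-point function
$S_n(F)=\langle\Phi(F)^*\Phi(F)\rangle$ is, for complex $F$,
\begin{equation}
S_n(F)=\tfrac12\|K^{-1/2}(f+iKg)\|^2+\langle f,K^{-1}n(K)f\rangle
+\langle g,Kn(K)g\rangle. \tag{2.2}
\end{equation}
We take Eq.~(2.2) as the definition of the q-deformed state, so that no volume
cutoff is needed. The thermal deformations are
\begin{equation}
q_\beta(\Omega)^2=\coth(\beta\Omega/4),\qquad
n_\beta(\Omega)=(e^{\beta\Omega}-1)^{-1},\qquad 0<\beta\le\infty. \tag{2.3}
\end{equation}
We write $S_\beta$ for their two-point functions and $\pi_\beta$ for their
Gelfand-Naimark-Segal (GNS) representations of $\cA(M)$. The value
$\beta=\infty$, i.e.\ $q=1$, gives the Rindler vacuum, or the Boulware vacuum
of a black hole. The Minkowski vacuum has $\beta=2\pi$. The Hartle-Hawking
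state has $\beta$ equal to $2\pi$ divided by the surface gravity \cite{KAY}.

In \cite{LAM} the exponent $\beta\Omega$ is written as $2\pi\tilde\omega/a$.
If $\tilde\omega=a\Omega$, the acceleration cancels. Different states arise
when $\tilde\omega=a_0\Omega$ refers to a fixed observer while $a$ varies,
and they are the states (2.3) with $\beta=2\pi a_0/a$.

Two representations are quasi-equivalent if they have the same normal states,
and disjoint if they have none in common. We shall use the following theorem
\cite{AY}. Two quasi-free states with two-point functions $S,S'$ have
quasi-equivalent GNS representations if and only if the squared norms
$S(F)+S(\bar F)$ and $S'(F)+S'(\bar F)$ are equivalent and
$S^{1/2}-S'^{1/2}$ is Hilbert-Schmidt (HS). Here both forms are represented by
operators on the completion in one of these norms.

We next describe the regions. A system of \emph{cells} for $O$ is a countable
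family of charts, each identifying a subset of $M$ with the Euclidean ball of
radius $6$. We write $B_j^r$ for the concentric ball of radius $r$ in the
$j$-th chart, and we require that:
\begin{itemize}
\item the balls $B_j^1$ meet $O$ and cover it;
\item the balls $B_j^6$ have bounded overlap;
\item $h_{ab}$, $h^{ab}$, $V$ and each of their derivatives are bounded
uniformly in $j$.
\end{itemize}
These conditions restrict the geometry near $O$, not the shape of $O$. Every
open subset of the Schwarzschild exterior admits cells. So does every open
subset of the Rindler half-space, provided that $\xi$ is bounded on it when
$m>0$.

For $E\subset\mathbb R^3$, let $\capa E$ be the supremum of
$\mu(E)^2/\iint|x-y|^{-2}d\mu\,d\mu$ over positive measures compactly
supported in $E$. Computing capacities in the charts, set
\begin{equation}
O_j=O\cap B_j^4,\qquad c_j=\capa O_j,\qquad W=\sum_jc_j1_{B_j^5}, \tag{2.4}
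\end{equation}
\begin{equation}
I(O)=\iint W(x)W(y)\,G(x,y)^2\,d{\rm vol}_h(x)\,d{\rm vol}_h(y). \tag{2.5}
\end{equation}

Below, $\lesssim$ means inequality up to a constant independent of the cell.
We put $\|v\|_s=\|(1+K^2)^{s/2}v\|$, call the corresponding space $H^s(M)$,
and write $\|v\|_{H^s}$ for the Euclidean Sobolev norm in a chart.
Three standard consequences of the uniformity of the cells will be needed.

First, if the $v_j$ are supported in $B_j^4$ and the $\theta_j$ are uniformly
smooth cutoffs supported in $B_j^5$, then for $|s|\le1$
\begin{equation}
\Big\|\sum_jv_j\Big\|_s^2\lesssim\sum_j\|v_j\|_{H^s}^2,\qquad
\sum_j\|\theta_jv\|_{H^s}^2\lesssim\|v\|_s^2. \tag{2.6}
\end{equation}
For $s=0,1$ this follows from bounded overlap and integration by parts. The
other values follow by interpolation and duality.

Second, interior elliptic regularity gives, for $r<r'\le6$,
\begin{equation}
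\|u\|_{H^{2l}(B_j^r)}\lesssim\|u\|_{L^2(B_j^{r'})}
+\|K^{2l}u\|_{L^2(B_j^{r'})}. \tag{2.7}
\end{equation}

Third, $K$ splits into a short-range part and a smoothing part \cite{CGT}.
Let $k_1$ be the convolution of $|s|$ with a real even Schwartz function whose
Fourier transform has small support and equals $1$ near $0$. Then
$k_2(s)=|s|-k_1(s)$ decreases rapidly. Put $K_i=k_i(K)$, so that $K=K_1+K_2$.
By finite propagation speed, $K_1$ maps functions supported in $B_j^2$ to
functions supported in $B_j^3$. In each chart it is a classical
pseudodifferential operator of order one, with uniform bounds. Hence
$\|K_1u\|_\infty\lesssim\|u\|_{H^4}$ for $u\in C_0^\infty(B_j^2)$. Moreover,
for $x\in B_j^4$, $y\in B_j^2$ and $x\ne y$, its kernel is
\begin{equation}
K_1(x,y)=\kappa_x(y-x)+O(|x-y|^{-3}), \tag{2.8}
\end{equation}
where $\kappa_x$ is homogeneous of degree $-4$ and
$|\kappa_x(z)|\lesssim|z|^{-4}$.

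Our aim is to prove the following statement.

\medskip\noindent\textbf{Criterion.} \emph{Let $O$ be an open set with a system
of cells, and let $0<\beta<\beta'\le\infty$. If $I(O)<\infty$, the restrictions
of $\pi_\beta$ and $\pi_{\beta'}$ to $\cA(O)$ are quasi-equivalent, and they
are unitarily equivalent if $O$ is not dense in $M$. If $I(O)=\infty$, they are
disjoint.}

\section{Capacity Estimates for One Cell}

The difficulty lies in the square roots in the theorem of \cite{AY}. An HS
bound on $S_\beta-S_{\beta'}$ does not control them, while a trace-norm bound
gives $\sum c_j$ in place of $\sum c_j^2$. In this Section we construct the
cutoff functions which close this gap. They are smooth truncations of the
equilibrium potential, a device familiar from the work of Maz'ya \cite{MAZ},
on which we impose an additional cancellation.

We work in one chart and omit the index $j$. Let $E\subset B^4$ be open and
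nonempty, and let $c=\capa E$. All constants are independent of $E$.
The equilibrium measure $\mu$ of $E$ has mass $c$ and is supported in $\bar E$.
Its potential $U(x)=U(x,0)$, where
\begin{equation}
U(x,t)=\int\frac{d\mu(y)}{|x-y|^2+t^2}, \tag{3.1}
\end{equation}
satisfies $U\le1$ everywhere and $U=1$ on $E$ \cite{LAN}.
The function $U(x,t)$ is the Poisson integral of $U(x)$. It also solves
$-\Delta U=4\pi^2\mu$ in $\mathbb R^4$. Testing this equation with
$\min(U,\lambda)$ gives
\begin{equation}
\int_{\{U<\lambda\}}|\nabla U|^2\,dx\,dt\le4\pi^2\lambda c. \tag{3.2}
\end{equation}

For a function $w$ on $E$ define
\[
\|w\|_E=\sup\Big\{\Big|\int\bar gw\Big|:\ g\in C_0^\infty(E),\
\|g\|_{H^{1/2}}\le1\Big\}.
\]
The trace and Sobolev inequalities give
$|E|^{2/3}\le\|U\|_{L^3}^2\lesssim c$ and
$\|g\|_{L^3}\lesssim\|g\|_{H^{1/2}}$. By H\"older's inequality,
\begin{equation}
\|w\|_E\lesssim c\,\|w\|_\infty. \tag{3.3}
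\end{equation}

A weighted bound will also be needed. For $x\in E$, the function $U(x,t)$
decreases from $1$ to $0$ as $t$ runs from $0$ to $\infty$. Define $r(x)$ by
$U(x,r(x))=1/2$. The Poisson kernel is at most $t|z|^{-4}$, and $1-U$ vanishes
on $E$. Therefore $1/2\le r(x)\int_{E^c}|x-y|^{-4}dy$. For $g$ supported in $E$
this gives
\[
\int_E\frac{|g|^2}{r}\le2\iint\frac{|g(x)-g(y)|^2}{|x-y|^4}\,dx\,dy
\lesssim\|g\|_{H^{1/2}}^2.
\]
Moreover $1/4\le r(x)\int_0^\infty|\partial_tU|^2dt$ by the Schwarz
inequality. Together with Eq.~(3.2), these two bounds yield
\begin{equation}
\|w\|_E^2\lesssim\int_Er|w|^2\,dx,\qquad\int_E\frac{dx}{r}\lesssim c. \tag{3.4}
\end{equation}

Now fix a smooth real function $\zeta$, equal to $1$ on $[0,1/4]$ and to $0$ on
$[1/2,\infty)$, such that
\begin{equation}
\int_0^\infty\zeta(s^2)\,ds=0. \tag{3.5}
\end{equation}
Such a function takes negative values. Put $\psi_0=1$ and
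$\psi_k=\zeta(2^kU)$ for $k\ge1$. For $k\ge1$, $\psi_k$ vanishes on $E$.

The difference $d_k=\psi_{k-1}-\psi_k$ has compact support. It is a function of
$U$ with Lipschitz constant $\lesssim2^k$, and it is constant for
$U\ge2^{-k}$. By Eq.~(3.2), its Dirichlet integral in $\mathbb R^4$ is
$\lesssim2^kc$. The trace and Sobolev inequalities then give
$\|ud_k\|_{H^{1/2}}^2\lesssim2^kc\|u\|_{C^1}^2$ for $u\in C_0^\infty(B^2)$.
For $k\ge2$, $d_k$ is nonzero only where $1/4<2^kU<1$. Thus a bounded number of
the $d_k$ are nonzero at each point. The double-integral form of the $H^{1/2}$
norm now gives, for $u_k\in C_0^\infty(B^2)$,
\begin{equation}
\Big\|\sum_{k\ge1}u_kd_k\Big\|_{H^{1/2}}^2\lesssim
c\sum_{k\ge1}2^k\|u_k\|_{C^1}^2. \tag{3.6}
\end{equation}

We next estimate $K_1(u\psi_k)$ at a point $x\in E$, for $u\in C_0^\infty(B^2)$
with $\|u\|_{C^1}\le1$. Since $U\ge c/64$ on $B^4$, the product $u\psi_k$
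vanishes unless $2^kc<32$, and we consider only such $k\ge1$.
Define $\rho_k$ by $U(x,\rho_k)=2^{-k}$, so that $\rho_1=r(x)$ and
$\rho_k^2\le2^kc<32$. Let $\mu_x$ be $\mu$ translated by $-x$, and put
\begin{equation}
\nu(t)=t^2U(x,t),\qquad
\nu'(t)=2t\int\frac{|w|^2\,d\mu_x(w)}{(t^2+|w|^2)^2}\ge0. \tag{3.7}
\end{equation}
Since $\nu(\rho_k)=2^{-k}\rho_k^2$ is nondecreasing in $k$, we have
$\rho_{k+1}\ge\sqrt2\rho_k$.

Write $\rho=\rho_k$. For $|z|\le\rho$ one has $|z-w|^2\le2(|w|^2+\rho^2)$.
Hence $U(x+z)\ge2^{-k-1}$ and $\psi_k(x+z)=0$. We may therefore use the kernel
(2.8). Replacing $u(y)$ by $u(x)$, we find
\begin{equation}
|K_1(u\psi_k)(x)|\lesssim|J_k|+1+|\log\rho_k|,\qquad
J_k=\int_{|z|>\rho}\kappa_x(z)\,\zeta\big(2^kU(x+z)\big)\,dz. \tag{3.8}
\end{equation}
If $U(x+z)$ is replaced by the potential $\nu(\rho)|z|^{-2}$ of a point mass,
$J_k$ becomes $\int\kappa_x(z)\zeta(\rho^2/|z|^2)\,dz$. This vanishes, by
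homogeneity and Eq.~(3.5). Since $\zeta$ is Lipschitz, we get
$|J_k|\lesssim2^k\int D(w)\,d\mu_x(w)$, where
\begin{equation}
D(w)=\int_{|z|>\rho}\left|\frac1{|z-w|^2}
-\frac{\rho^2}{(\rho^2+|w|^2)|z|^2}\right|\frac{dz}{|z|^4}
\lesssim\frac{|w|}{\rho\,(\rho^2+|w|^2)^{3/2}}. \tag{3.9}
\end{equation}
To check the last bound, scale to $\rho=1$. For $|w|\le1/2$ the difference in
the integrand is $O(|w||z|^{-2})$. For $|w|\ge1/2$ each of its two terms
contributes $O(|w|^{-2})$ to the integral.

The Schwarz inequality and Eq.~(3.7) give
$|J_k|^2\lesssim2^k\nu'(\rho)/\rho^3$, that is,
$2^k|J_k|^2\lesssim\rho_k\nu'(\rho_k)/\nu(\rho_k)^2$.
On the interval $(\rho_k,\sqrt2\rho_k)$ we have $\nu\le2\nu(\rho_k)$ and
$\nu'\ge\nu'(\rho_k)/4$. These intervals are disjoint, so
\[
\sum_k2^k|J_k|^2\lesssim\int_{r(x)}^\infty\frac{\nu'}{\nu^2}\,dt
\le\frac1{\nu(r(x))}=\frac2{r(x)^2}.
\]
The remaining terms of Eq.~(3.8) obey the same bound. Indeed
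$2^k\le\rho_k^2/\nu(r(x))$, and $\sum_k\rho_k^2(1+|\log\rho_k|)^2\lesssim1$
because the $\rho_k$ are bounded and grow geometrically. Thus
$\sum_k2^k|K_1(u\psi_k)(x)|^2\lesssim r(x)^{-2}$. Both parts of Eq.~(3.4) now
give
\begin{equation}
\sum_{k\ge1}2^k\|K_1(u\psi_k)\|_E^2\lesssim c\,\|u\|_{C^1}^2. \tag{3.10}
\end{equation}
The whole sum over $k$ costs a single factor $c$. This is what makes the
criterion sharp for arbitrary open sets.

\section{Inequivalent Representations by Capacity}

We now apply Section 3 to all the sets $E=O_j$ at once. Choose uniformly smooth
functions $\chi_j\in C_0^\infty(B_j^2)$ with $\sum\chi_j=1$ on $O$.

One preliminary remark will be used in both directions. Let
$G_t=\int_t^\infty p_s\,ds$ be the kernel of $K^{-2}e^{-tK^2}$. A fixed
normalized bump function $f\ge0$ in $B_j^1$ has
$\langle f,K^2f\rangle\lesssim1$. Jensen's inequality therefore gives
\begin{equation}
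\langle f,Gf\rangle\ge\langle f,G_1f\rangle\gtrsim1. \tag{4.1}
\end{equation}
Let $b_j$ be the $L^2$ norm of $G$ on $B_j^5\times B_j^5$. Then $b_j\gtrsim1$,
and so
\begin{equation}
\sum_jc_j^2\lesssim\sum_jc_j^2b_j\lesssim\sum_jc_j^2b_j^2\le I(O). \tag{4.2}
\end{equation}

\subsection*{The convergent case}

Suppose that $I(O)<\infty$. This says that $W^{1/2}K^{-2}W^{1/2}$ is HS, or
that $W^{1/2}K^{-1}$ belongs to the fourth Schatten class.

Call a function $z(s)$ \emph{smoothing} if $|z(s)|\le C_ls^{-1}(1+s)^{-l}$ for
all $s>0$ and all $l$. For such $z$ and $w\in L^2$, the distribution $z(K)w$ is
a smooth function. We claim that, as quadratic forms in $w$,
\begin{equation}
\sum_jc_j\|z(K)w\|_{H^4(B_j^3)}^2\ \text{ is HS},\qquad
\sum_jc_j^2\|z(K)w\|_{H^4(B_j^3)}^2\ \text{ is trace class}. \tag{4.3}
\end{equation}
By Eq.~(2.7), the first form is bounded by a multiple of
$\|W^{1/2}z(K)w\|^2+\|W^{1/2}K^4z(K)w\|^2$. Each of the two operators here is
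$W^{1/2}K^{-1}$ times a bounded operator, which proves the first assertion.
Eq.~(2.7) also shows that $z(K):L^2\to H^6(B_j^3)$ has squared norm
$\lesssim b_j$. The embedding $H^6(B_j^3)\subset H^4(B_j^3)$ is HS in three
dimensions. Hence the trace of the second form is $\lesssim\sum c_j^2b_j$,
which is finite.

Fix $\beta<\infty$. It suffices to compare $\pi_\beta$ with $\pi_\infty$.
Let $\cK$ be the completion of the complex data $F$ supported in $O$ in the norm
\begin{equation}
\|F\|^2=S_\beta(F)+S_\beta(\bar F)
=\langle f,K^{-1}\coth\tfrac{\beta K}2\,f\rangle
+\langle g,K\coth\tfrac{\beta K}2\,g\rangle. \tag{4.4}
\end{equation}
We regard $S=S_\beta$ and $S_\infty$ as operators on $\cK$. Note that
$\|f\|_{-1/2}+\|g\|_{1/2}\lesssim\|F\|$. Use Eq.~(2.6) with cutoffs equal to $1$
on $B_j^3$ and supported in $B_j^4$. For functions $w_j$ supported in $B_j^3$
it gives
\begin{equation}
\Big|\sum_j\int\bar gw_j\Big|^2\lesssim\|F\|^2\sum_j\|w_j\|_{O_j}^2. \tag{4.5}
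\end{equation}
Take $w_j=\chi_jz(K)w$ and apply Eqs.~(3.3) and (4.3). We find that, for
smoothing $z$,
\begin{equation}
\text{the form }\int\bar g\,z(K)w\text{ defines an HS operator }L^2\to\cK.
\tag{4.6}
\end{equation}

The function $(sn_\beta(s))^{1/2}$ is smoothing, so the last term of Eq.~(2.2)
is trace class. For the middle term, put $Z=(K^{-1}n_\beta(K))^{1/2}$, which is
also a smoothing function of $K$. Define $L:L^2\to\cK$ by
$\langle F,Lw\rangle=\int\bar fZw$. Then
\begin{equation}
S-S_\infty=LL^*+\text{trace class}. \tag{4.7}
\end{equation}
Since $LL^*\le S$, we can write $L=S^{1/2}C$ with $C$ bounded.

Define the bounded operator $\cB:H^{1/2}(M)\to\cK$ by
\[
\langle F,\cB v\rangle=\int\bar fv-i\int\bar gK_1v,
\]
and let $\cB_0$ be the same operator with $K$ in place of $K_1$. By Eq.~(2.2),
$\|\cB_0^*F\|^2=\|f+iKg\|_{-1/2}^2\le2S(F)$. By Eq.~(4.6), $\cB-\cB_0$ is HS.
Consequently
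\begin{equation}
\cB=S^{1/2}C_0+\text{HS},\qquad C_0\text{ bounded}. \tag{4.8}
\end{equation}

We now decompose $L$. For $w\in L^2$ put $u_j=\chi_jZw$. Let $T$ be the HS
operator of the first form in Eq.~(4.3) for $z(K)=Z$. Then
$\sum_jc_j\|u_j\|_{C^1}^2\lesssim\langle w,Tw\rangle$.
Let $\psi_{j,k}$ and $d_{j,k}$ be the functions of Section 3 for $O_j$, and
define
\[
\langle F,L_kw\rangle=\sum_j\langle F,\cB(u_j\psi_{j,k})\rangle\quad(k\ge0),
\qquad D_kw=\sum_ju_jd_{j,k}\quad(k\ge1).
\]
The first sum is finite for compactly supported $F$, and
$L_{k-1}-L_k=\cB D_k$.

For $k=0$ we have $L=L_0+R$, where
$\langle F,Rw\rangle=i\sum_j\int\bar gK_1u_j$. Eqs.~(4.5) and (3.3) give
$\|Rw\|^2\lesssim\sum c_j^2\|u_j\|_{H^4}^2$. By Eq.~(4.3), $R$ is HS.

Eqs.~(2.6) and (3.6) give, for any finite family $w_k\in L^2$,
\begin{equation}
\Big\|\sum_kD_kw_k\Big\|_{1/2}^2\lesssim\sum_k2^k\langle w_k,Tw_k\rangle.
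\tag{4.9}
\end{equation}
For $k\ge1$ the function $u_j\psi_{j,k}$ vanishes on $O$, so that
$\langle F,L_kw\rangle=-i\sum_j\int\bar gK_1(u_j\psi_{j,k})$.
Eqs.~(4.5) and (3.10) therefore give
\begin{equation}
\sum_{k\ge0}2^kL_k^*L_k\lesssim T. \tag{4.10}
\end{equation}
The term $k=0$ is covered by $L_0=L_1+\cB D_1$ and Eq.~(4.9).
In particular $\|L_k\|\to0$.

Put $P_k=(L_{k-1}+L_k)/2$. Then
$L_{k-1}L_{k-1}^*-L_kL_k^*=\cB D_kP_k^*+P_kD_k^*\cB^*$. Summing over $k$,
\begin{equation}
L_0L_0^*=\cB Y+Y^*\cB^*,\qquad Y=\sum_{k\ge1}D_kP_k^*. \tag{4.11}
\end{equation}
To bound $Y$, apply Eq.~(4.9) to $w_k=P_k^*e$ and sum over an orthonormal basis
of vectors $e$ in $\cK$. With Eq.~(4.10), this gives
\begin{equation}
\|Y\|_{HS}^2\lesssim\sum_k2^k\tr(P_kTP_k^*)\lesssim\tr T^2<\infty. \tag{4.12}
\end{equation}
The same estimate for the tails shows that the series for $Y$ converges in the
HS norm.

Now $LL^*=L_0L_0^*+LR^*+RL^*-RR^*$. Set $Q=C_0Y+CR^*$, which is HS.
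Eqs.~(4.7), (4.8) and (4.11) show that $S-S_\infty$ equals
$S^{1/2}Q+Q^*S^{1/2}$ up to a trace class operator. Hence
\[
S_\infty=(S^{1/2}-Q)^*(S^{1/2}-Q)+\text{trace class}.
\]
We use two known inequalities for bounded operators. The first is
$\|A^{1/2}-B^{1/2}\|_{HS}^2\le\tr|A-B|$ for $A,B\ge0$ \cite{PS}. It shows that
$S_\infty^{1/2}-|S^{1/2}-Q|$ is HS. The second is
$\||A|-|B|\|_{HS}\le\sqrt2\,\|A-B\|_{HS}$ \cite{AY2}. It shows that
$|S^{1/2}-Q|-S^{1/2}$ is HS. We conclude that
\begin{equation}
S_\beta^{1/2}-S_\infty^{1/2}\ \text{ is HS}. \tag{4.13}
\end{equation}

In particular, the form $S_\infty(F)+S_\infty(\bar F)$ differs from $\|F\|^2$
by a compact operator. It has no null vector in $\cK$, because it is obtained
from Eq.~(4.4) by inserting the injective operator $\tanh(\beta K/2)$. By the
Fredholm alternative, the two norms are equivalent. The theorem of \cite{AY}
therefore applies to the two states restricted to $\cA(O)$.

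It remains to pass from these states to the restricted representations.
The Fock space of $\pi_\beta$ factorizes over the closed complex span of the
one-particle vectors of $O$ and its orthogonal complement. Thus
$\pi_\beta|_{\cA(O)}$ is a multiple of the GNS representation of the restricted
state, and the same holds for $\pi_\infty$. This proves quasi-equivalence.
If $O$ is not dense, there is a canonical pair supported outside $\bar O$, and
it commutes with $\cA(O)$. By von Neumann's uniqueness theorem, both restricted
representations then have infinite multiplicity. They act on separable spaces,
so they are unitarily equivalent.

\subsection*{The divergent case}

Let $\beta<\beta'\le\infty$. Here the commuting fields $\varphi(f)$ suffice.
Their covariances in the two states are $\Gamma$ and $\Gamma-X$, where
\[
\Gamma(f)=\tfrac12\langle f,K^{-1}\coth\tfrac{\beta K}2\,f\rangle,\qquad
X(f)=\langle f,K^{-1}(n_\beta-n_{\beta'})(K)f\rangle.
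\]
Let $\cK_0$ be the completion of the real functions in $C_0^\infty(O)$ with
respect to $\Gamma$. On this space $0\le X\le1$.

We first show that if $X$ is HS, then $I(O)<\infty$. For small $s$ we have
$(n_\beta-n_{\beta'})(s)\sim(1/\beta-1/\beta')/s$. Comparing functions of $K$,
we obtain
\begin{equation}
\Gamma(f)\lesssim\|f\|_{-1/2}^2+X(f)\lesssim\Gamma(f),\qquad
\langle f,G_3f\rangle\lesssim X(f). \tag{4.14}
\end{equation}
The operator $X$ is compact, and $\|f\|_{-1/2}$ has no null vector in $\cK_0$.
The Fredholm alternative gives $\Gamma(f)\lesssim\|f\|_{-1/2}^2$.

Mollify a nearly optimal measure in the definition of $c_j$. After
normalization this gives $f_j\in C_0^\infty(O_j)$ with
\[
f_j\ge0,\qquad\|f_j\|_{H^{-1/2}}\lesssim1,\qquad\int f_j\gtrsim c_j^{1/2}.
\]
By Eq.~(2.6), the map $(a_j)\mapsto\sum a_jf_j$ is bounded from $\ell^2$ to
$\cK_0$. By Eq.~(4.14), the matrix $\langle f_i,G_3f_j\rangle$ is then HS.
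The parabolic Harnack inequality, applied to each variable of $p_t$, gives
$\sup G_1\lesssim\inf G_3$ on $B_i^5\times B_j^5$. Therefore
\begin{equation}
\sum_{i,j}c_ic_j\sup_{B_i^5\times B_j^5}G_1^2<\infty. \tag{4.15}
\end{equation}
This controls the contribution of $G_1$ to $I(O)$. By Eq.~(4.1), it also gives
$\sum c_j^2<\infty$.

The remainder $G-G_1$ is the kernel of $K^{-2}(1-e^{-K^2})$. By Eq.~(2.7),
this operator maps $L^2$ into $H^2(B_j^5)\subset L^\infty(B_j^5)$ with
uniformly bounded norm. Hence $\int(G-G_1)(x,y)^2\,d{\rm vol}_h(y)\lesssim1$
wherever $W(x)>0$. Since $2W(x)W(y)\le W(x)^2+W(y)^2$, the remainder
contributes $\lesssim\int W^2\lesssim\sum c_j^2$. Thus $I(O)<\infty$.

Suppose now that $I(O)=\infty$, so that $X$ is not HS. We adapt the argument
for the Feldman-H\'ajek dichotomy of Gaussian measures \cite{BOG}. Take a
finite-dimensional subspace of $C_0^\infty(O)$, and in it a
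$\Gamma$-orthonormal basis $e_i$ which diagonalizes $X$, with eigenvalues
$x_i\in[0,1]$. Along a suitable sequence of subspaces,
$\sigma=\sum x_i^2\to\infty$. Consider the observables
\begin{equation}
A=\sigma^{-1}\sum_ix_i\big(1-\varphi(e_i)^2\big). \tag{4.16}
\end{equation}
In both states the $\varphi(e_i)$ are independent Gaussian variables. The mean
of $A$ is $0$ in the state $\beta$ and $1$ in the state $\beta'$. In both, its
variance is at most $2/\sigma$.

Applying a Weyl operator of $\cA(M)$ with data $(f,g)$ to either GNS vector
shifts $\varphi(e_i)$ by $t_i=\pm\int e_ig$. By Bessel's inequality,
$\sum t_i^2\le2\langle g,Kg\rangle$. The shift therefore changes $A$ by a
variable whose root mean square is $O(1/\sigma)$. The vectors so obtained are
total. It follows that $e^{iA}$ tends strongly to $1$ in $\pi_\beta$ and to
$e^{i}$ in $\pi_{\beta'}$. The projection onto the first summand thus belongs to
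$(\pi_\beta\oplus\pi_{\beta'})(\cA(O))''$. This means that the two
representations are disjoint, and the criterion is proved.

\medskip
To summarize, the representations (2.3) restricted to $O$ are either all
quasi-equivalent or pairwise disjoint, and $I(O)$ decides which. It follows
that the finiteness of $I(O)$ does not depend on the choice of cells.

The convergent case also covers non-thermal deformations. If $q(\Omega)$ is a
Borel function with $1\le q\le q_\beta$ for some $\beta$, then
$S_\infty\le S_n\le S_\beta$. The square root is operator monotone, so
$S_n^{1/2}-S_\infty^{1/2}$ is HS by Eq.~(4.13). When $I(O)<\infty$, all these
deformations lie in the same class on $O$.

\section{Rindler and Schwarzschild Space-Times}

We consider the Rindler wedge, or a space-time as in Section 2 with a compact
non-degenerate horizon. In the second case $M$ contains a collar
$(0,\xi_1)\times\Sigma$, with $\Sigma$ a closed surface, on which
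$\gamma=d\xi^2+\gamma_\xi$. Both $\gamma_\xi$ and $N/\xi$ are smooth and
positive up to $\xi=0$. The Schwarzschild exterior is an example. Its Green
function is finite even for $m=0$, because of the asymptotically flat end.

Let $O\subset\{\xi<\xi_0\}$, with $\xi_0<\xi_1$ in the second case. As cells we
take rescaled coordinate balls whose radii are a fixed small fraction of the
distances $\xi_j$ of their centers from the horizon. Capacity scales as a
length squared. Hence $\sum c_j^2$ is the series (1.1) with $B_j=B_j^4$, up to
a constant factor. In view of Eq.~(4.2), we only have to show that
$I(O)\lesssim\int W^2$.

In the Rindler wedge $G\le G^0=(4\pi\sinh d)^{-1}$, where $G^0$ is the massless
Green function and $d$ is the hyperbolic distance. Since $\Delta_h\xi=-\xi$, the
mean of $\xi$ over a sphere of radius $d$ is $d/\sinh d$ times its value at the
center. Therefore
\begin{equation}
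\int G^0(x,x')^2\,\xi'\,d{\rm vol}_h(x')
=\frac{\xi}{4\pi}\int_0^\infty\frac{t\,dt}{\sinh t}=\frac{\pi}{16}\,\xi.
\tag{5.1}
\end{equation}
Schur's test gives $I(O)\le(\pi/16)\int W^2$.

For a compact horizon, cover the support of $W$ by finitely many coordinate
patches reaching $\xi=0$. Let $\theta$ be a cutoff, smooth up to $\xi=0$, which
equals $1$ on one patch and is supported in a slightly larger one. For
$\phi\in C_0^\infty(M)$ and $\varphi=N\phi$,
\begin{equation}
\int\xi\,|\nabla(\theta\phi)|^2\,d\xi\,d^2y\lesssim
\langle\varphi,K^2\varphi\rangle
+\int_{{\rm supp}\,\theta}\xi\phi^2\,d\xi\,d^2y
\lesssim\langle\varphi,K^2\varphi\rangle. \tag{5.2}
\end{equation}
For the last step, apply the Poincar\'e inequality for radial functions on a
disc of radial coordinate $\xi$. It bounds $\int\xi\phi^2$ by
$\int\xi(\partial_\xi\phi)^2$ plus the integral of $\phi^2$ over a compact
subset of $M$. The latter is $\lesssim\langle\varphi,K^2\varphi\rangle$ because
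$G$ is finite.

The left side of Eq.~(5.2) is the quadratic form of the massless Rindler
operator $K_0^2$. Now use
$\|K^{-1}f\|=\sup_\varphi|\langle f,\varphi\rangle|/\|K\varphi\|$. For $f$
supported in the patch it gives $\|K^{-1}f\|\lesssim\|K_0^{-1}(\alpha f)\|$,
where $\alpha$ is a bounded factor which accounts for the lapses and the volume
elements. By the Rindler estimate, $K^{-1}W^{1/2}$ restricted to each patch has
fourth Schatten norm $\lesssim(\int W^2)^{1/4}$. Summing over the patches gives
$I(O)\lesssim\int W^2$. This establishes the criterion (1.1) in both cases.

We close with three examples in the Rindler wedge, all with $0<\xi<1$.

First, consider the horn $|y|<\xi\,\delta(\xi)$, where $0<\delta\le1$ is
continuous and nondecreasing. A cylinder of unit length and radius $\delta$ has
capacity of order $\delta$. The lower bound comes from the uniform measure, and
the upper bound from a covering by $O(1/\delta)$ balls. A bounded number of
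cells meet the horn in each dyadic range of $\xi$. Hence the representations
are unitarily equivalent exactly when
\begin{equation}
\int_0^1\delta(\xi)^2\,\frac{d\xi}{\xi}<\infty. \tag{5.3}
\end{equation}
For $\delta=(1+|\log\xi|)^{-p}$ this means $p>1/2$. In particular, the
representations are disjoint on a cone with its vertex on the horizon. They
are then disjoint on every larger region, including the whole wedge.

Second, consider the blade $|y_1|<\xi^3$, $|y_2|<1$. Its optical volume
$\int\xi^{-3}d\xi\,d^2y$ is finite. At $\xi\sim2^{-i}$ it crosses of order
$2^i$ cells, in slabs of relative thickness of order $4^{-i}$. The uniform
measure shows that each slab has capacity $\gtrsim1/i$. The series (1.1)
diverges, and the representations are disjoint.

Third, consider the union of the balls with centers $(2^{-i},0)$ and radii
$2^{-i}i^{-1/3}/10$, for $i\ge1$. Its optical volume is of order
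$\sum1/i=\infty$. The series (1.1) is of order $\sum i^{-4/3}<\infty$, and the
representations are unitarily equivalent.

\section{Conclusions}

We have found the exact condition under which the thermal deformation
parameter of \cite{LAM} labels inequivalent representations on a region of a
four-dimensional static space-time. If $I(O)=\infty$, different values of the
parameter define different superselection sectors of $\cA(O)$, and the
observables (4.16) distinguish them. If $I(O)<\infty$ and $O$ is not dense, the
change of the parameter is implemented on $\cA(O)$ by a unitary operator, even
when $O$ reaches the horizon. Near Rindler and Schwarzschild horizons the
condition reduces to the series (1.1).

The formal argument of \cite{LAM,ILV} attributes the inequivalence to an
infinite volume. The last two examples show that even the optical volume, which
governs the density of modes, does not decide the question. The relevant
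measure of size is the capacity.

The corresponding problem remains open in higher dimensions, where the single
cancellation (3.5) no longer closes our estimates, and for interacting fields.

\end{document}
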